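\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{Exact Morse relations on the free loop space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Finsler metric with finitely many closed geodesics on a closed, simply connected manifold of dimension at least four. Suppose that the geodesics share one ratio of mean index to length, as in Katok's examples. We show that in large degrees the equivariant Morse numbers of the free loop space exceed its equivariant Betti numbers by a \emph{constant}. Degenerate geodesics are allowed, and nothing is assumed about curvature. It follows that if a metric has only one closed geodesic, then the critical modules of its iterates are exactly periodic. Using a line bundle over the loop space, we prove a periodicity theorem with no hypothesis on the ratios or on the fundamental group, for manifolds with a nonzero spherical class in $H_2(M;\Q)$.
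\end{abstract}

\tableofcontents

\section*{Introduction}

Let $M$ be a closed, simply connected manifold of dimension $n\ge4$, and let $\Lambda$ be its free loop space. Cohen and Jones \cite{CJ} study $\Lambda$ by means of its string topology spectrum, on which a gauge group acts. Behind much of string topology lies an older question: what does the topology of $\Lambda$, with its circle action, force upon the closed geodesics of $M$? That question is our subject. We use the loop space and line bundles over it, but not the gauge action.

For Riemannian metrics it is now known that there are infinitely many closed geodesics \cite{OAI,CDZ,W}. For irreversible Finsler metrics this is false, by Katok's examples \cite{K,Z}. Duan and Xie \cite{DX} showed that a manifold carrying a metric with finitely many closed geodesics has the integral cohomology ring of a rank one symmetric space. Much less is known about the metrics themselves, especially when the geodesics are degenerate. Anosov conjectured that Katok's number of closed geodesics is the least possible on a sphere.

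Suppose that a Finsler metric has finitely many prime closed geodesics $c_1,\dots,c_r$, counted up to rotation of the parameter. Let $\ell_i$ be the length of $c_i$ and $\mu_i$ its mean index. We call $\mu_i/\ell_i$ the \emph{mean frequency} of $c_i$. Let $\bar C^*(c^m)$ be the rational $S^1$-equivariant local cohomology of the $m$th iterate of $c$, and put
$$
w_q=\sum_{i,m}\dim\bar C^q(c_i^m),\qquad \beta_q=\dim H^q_{S^1}(\Lambda,M;\Q).
$$
Morse theory gives integers $Q_q\ge0$ with
\begin{equation}\label{morse}
w_q=\beta_q+Q_q+Q_{q-1}.
\end{equation}
Rademacher's resonance identity \cite{R1,R2} is the alternating average of these relations. The individual numbers $w_q$ depend on the rotation angles of the Poincar\'e maps, and a priori they are only quasi-periodic in $q$. Our first theorem determines them.

\begin{theorem}\label{exact}
Suppose that $c_1,\dots,c_r$ have the same mean frequency. Then there is an integer $D\ge0$ such that
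$$w_q=\beta_q+D\qquad\text{for all sufficiently large }q.$$
\end{theorem}

Katok's metrics satisfy the hypothesis, with $D=0$. Hingston and Rademacher \cite{HR} showed that the critical levels of loop homology classes on a sphere always have a single asymptotic frequency. The hypothesis is automatic when $r=1$, and there we obtain more.

\begin{theorem}\label{single}
Suppose that $c$ is the only prime closed geodesic. Then there are positive integers $N$ and $K$ such that
$$\dim\bar C^{q+K}(c^{m+N})=\dim\bar C^q(c^m)\qquad\text{for all }q\text{ and all }m\ge1 .$$
In particular $\ind c^{m+N}=\ind c^m+K$ whenever $\bar C^*(c^m)\ne0$.
\end{theorem}

Call an eigenvalue $\lambda$ of a linearized Poincar\'e map \emph{unpaired} if it satisfies three conditions: it is algebraically simple, it has modulus one and is not a root of unity, and $\lambda^a\neq\nu^b$ for all nonzero integers $a,b$ and all eigenvalues $\nu\ne\lambda^{\pm1}$. Multiplicative relations among three or more eigenvalues are permitted. These are the relations that the resonance identity cannot exclude.

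\begin{corollary}\label{second}
If a prime closed geodesic has an unpaired eigenvalue, then there is a second prime closed geodesic.
\end{corollary}

When there is a spherical class in degree two, we can drop the hypotheses on the frequencies, the dimension and the fundamental group. For $\sigma>0$, let $w^\sigma_q$ be the sum of $\dim\bar C^q(c^m)$ over the contractible iterates of the prime closed geodesics of mean frequency $\sigma$.

\begin{theorem}\label{twisted}
Let $M$ be any closed connected manifold whose Hurewicz map $\pi_2(M)\to H_2(M;\Q)$ is nonzero. Suppose that a Finsler metric on $M$ has only finitely many prime closed geodesics with a contractible iterate. Then, for every $\sigma>0$,
$$w^\sigma_{q+2}=w^\sigma_q\qquad\text{for all sufficiently large }q.$$
\end{theorem}

These results fall short of Anosov's conjecture. They also fall short of producing a second closed geodesic for every metric, since we do not exclude the periodic situation described in Theorem \ref{single}.

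A second closed geodesic was found on the two-sphere by Bangert and Long \cite{BL}, and in dimensions three and four by Long and Duan \cite{LD,DL}. The paper \cite{DL} also states that, in any dimension, a unique closed geodesic can be neither completely nondegenerate nor ``rational'', the latter meaning that its Poincar\'e map has no irrational rotation block. The preprint \cite{DL2} announces a second closed geodesic in all dimensions; as far as we know it has not been published. The arguments of \cite{LD,DL,DL2} use a periodicity of the homology of bands of levels that we have not verified, and we do not rely on them.

Our starting point is an idea of Shelukhin \cite{S} and of \c Cineli, Ginzburg and G\"urel \cite{CGG}: a quantity which is bounded, and which by Smith theory cannot decrease under $p$-fold iteration, must stabilize. The quantity used in Theorem \ref{exact}, and the inequality in Proposition \ref{smith}, are due to Chen, Deng and Zhang \cite[Proposition 2.2]{CDZ}. They combine the inequality with reversal of loops, a symmetry that we do not have. Instead we analyze the case of equality, and show that it makes the equivariant Morse differential vanish on long bands of levels. We transport this information to all large degrees by an index recurrence argument of the kind introduced by Long and Zhu \cite{LZ}. The local systems in Theorem \ref{twisted} go back to Albers, Frauenfelder and Oancea \cite{AFO}, and were applied to Finsler metrics in \cite{DX}.

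Section 1 collects the local and global facts that we need. Section 2 contains the Smith theory. Theorem \ref{exact} is proved in section 3, Theorem \ref{single} and Corollary \ref{second} in section 4, and Theorem \ref{twisted} in section 5.

\section{Iterated geodesics and the homology of the loop space}

Let $F$ be the Finsler metric. We work with loops of class $H^1$, and write
$$\Lambda^a=\Big\{\gamma:\int_0^1F(\dot\gamma)^2\,dt<a^2\Big\}.$$
A number $a>0$ is \emph{regular} if it is not the length of a closed geodesic. For a closed geodesic $c^m$ of length $l$ and a field $\F$, put
$$C^*(c^m;\F)=H^*(\Lambda^l\cup S^1c^m,\Lambda^l;\F),$$
and let $\bar C^*(c^m;\F)$ be the $S^1$-equivariant Borel cohomology of the same pair.

If $a<b$ are regular and have exactly one critical value between them, then $H^*(\Lambda^b,\Lambda^a;\F)$ is the direct sum of the local groups at that value. The same holds equivariantly. A band of regular values contributes nothing, and for small $a$ the space $\Lambda^a$ retracts onto $M$.

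The following is the iteration theory of Bott \cite{B} and Gromoll--Meyer \cite{GM}. For Finsler metrics see \cite{R2,BL,Lu}. We write $\{x\}$ for the fractional part of $x$.

\begin{lemma}\label{local}
Let $c$ be a prime closed geodesic of mean index $\mu$ whose iterates are isolated critical orbits. Let $e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_e}$, with $0<\alpha_j<1/2$, be the distinct eigenvalues of its Poincar\'e map on the upper half circle for which $\alpha_j$ is irrational. There are an even integer $N>0$ and a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] There are an $N$-periodic function $\psi$ and integers $s_j$ such that
$$\ind c^m=m\mu+\psi(m)+2\sum_js_j\{m\alpha_j\}.$$
If the $j$th eigenvalue is simple, then $s_j=\pm1$.
\item[(b)] Over every field, $\dim C^*(c^m;\F)\le C$, and $C^q(c^m;\F)=0$ unless $|q-m\mu|\le C$.
\item[(c)] There are numbers $k_j(m)$, $N$-periodic in $m$, such that
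$$\dim\bar C^q(c^m;\F)=k_{q-\ind c^m}(m).$$
This holds for $\F=\Q$, and for $\F=\F_p$ whenever $p$ is sufficiently large and $p\nmid m$. These dimensions vanish unless $|q-m\mu|\le C$.
\end{enumerate}
\end{lemma}

We recall how this form follows from the cited results. Bott's formula is $\ind c^m=\sum_{k=0}^{m-1}I(k/m)$. Here $I$ is an even step function on $\R/\Z$ whose jumps occur at arguments of eigenvalues, and the jump at a simple eigenvalue is $\pm1$. Let $s_j$ be the jump at $\alpha_j$. At rational points, $I$ equals $\sum s_j1_{(\alpha_j,1-\alpha_j)}$ plus a step function with rational break points. The interval $(\alpha,1-\alpha)$ contains $m(1-2\alpha)-1+2\{m\alpha\}$ of the points $k/m$. This gives (a).

By the shifting theorem, the local cohomology of $c^m$ on a slice is that of a characteristic submanifold, shifted by $\ind c^m$. Only finitely many characteristic submanifolds occur, and they occur periodically in $m$. The group $\Z/m$ acts on each through a fixed finite quotient, and on the orientation line through a sign that is periodic in $m$. When $m$ is invertible in $\F$, the equivariant group is the $\Z/m$-invariant part. The finitely many integral local groups are finitely generated, so their invariants have the same dimension over $\F_p$ as over $\Q$ for large $p$. This gives (b) and (c).

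From here until the end of section 4, $M$ is simply connected, $n\ge4$, and there are finitely many prime closed geodesics. We choose one $N$ and one $C$ for all of them. By Lemma \ref{local}(b), the Betti numbers of $\Lambda$ are bounded in large degrees. The theorem of Vigu\'e-Poirrier and Sullivan \cite{VS} then gives
$$H^*(M;\Q)=\Q[x]/(x^{h+1}),\qquad |x|=d .$$
Let $\epsilon\in\Z/2$ be the parity of $d-1$, and let $\bar\epsilon$ be the other parity. Put
$$\Pi=(h+1)d-2,\qquad b_q=\dim H^q(\Lambda,M;\Q).$$
The integer $\Pi$ is even.

\begin{lemma}\label{global}
\begin{enumerate}
\item[(a)] For large $q$ the sequence $b_q$ is $\Pi$-periodic, and it is not eventually zero. If $p$ is a sufficiently large prime and $q>n+1$, then $\dim H^q(\Lambda,M;\F_p)=b_q$.
\item[(b)] $\beta_q=0$ for $q\equiv\bar\epsilon$, and $\beta_{q+2}-\beta_q=b_{q+2}-b_{q+1}$ for $q\equiv\epsilon$.
\item[(c)] For all sufficiently large $p$, the forgetful map $H^q_{S^1}(\Lambda,M;\F_p)\to H^q(\Lambda,M;\F_p)$ is onto for every $q\equiv\epsilon$.
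\end{enumerate}
\end{lemma}

\begin{proof}
Let $\F$ be $\Q$, or $\F_p$ with $p$ large. The cochain algebra of $M$ is quasi-isomorphic to $\F[x]/(x^{h+1})$ by \cite[Lemma 2.1]{W}. By Jones's theorem \cite{J}, $H^*(\Lambda;\F)$ is the Hochschild homology of this algebra. For odd $d$ it is the tensor product of an exterior algebra on $x$ with a divided power algebra on a class of degree $d-1$. For even $d$ it is computed by a periodic complex of period $\Pi$, whose maps are alternately $0$ and $(h+1)x^h$. This proves (a).

The vanishing in (b) is part of Rademacher's calculation \cite{R1}, and the recurrence then follows from the Gysin sequence. Part (c) is \cite[Proposition 3.1]{CDZ}, a statement that involves no metric.
\end{proof}

Assume now that $\mu_i=\sigma\ell_i$ for all $i$. Then $\sigma>0$, since otherwise $\Lambda$ would have no cohomology in large degrees. We shall repeatedly use the following consequence of Lemma \ref{local}.
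\begin{equation}\label{band}
\text{A closed geodesic of length $l$ contributes only in degrees $q$ with $|q-\sigma l|\le C$.}
\end{equation}
In particular the numbers $w_q$ are bounded.

\section{Rotations of prime order}

Fix a prime $p$ large enough for Lemmas \ref{local} and \ref{global}, and take coefficients in $\F_p$. For $a$ regular or $a=\infty$, put
$$B_a=H^*(\Lambda^a,M),\qquad A_a=H^*_{S^1}(\Lambda^a,M),\qquad V_a=\operatorname{im}(B_\infty\to B_a).$$
A superscript $\epsilon$ or $\bar\epsilon$ denotes the sum over the degrees of that parity. Equivariant cohomology is a module over $H^*(BS^1)=\F_p[u]$, and ``torsion'' will mean $u$-torsion. For an invariant pair $Y$, the Gysin sequence gives
\begin{equation}\label{gysin}
0\to H^q_{S^1}(Y)/uH^{q-2}_{S^1}(Y)\to H^q(Y)\to\ker\big(u\,|\,H^{q-1}_{S^1}(Y)\big)\to0 .
\end{equation}
For finite $a$ the space $B_a$ is finite dimensional, so $A_a$ is finitely generated over $\F_p[u]$.

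Let $C_p\subset S^1$ be the subgroup of order $p$. The $p$-fold iteration map identifies $(\Lambda^a,M)$ with the $C_p$-fixed part of $(\Lambda^{pa},M)$. Restriction to this fixed part gives a map of $\F_p[u]$-modules
\begin{equation}\label{loc}
A_{pa}\longrightarrow B_a[u],
\end{equation}
which is natural for $a\le\infty$. When $pa$ is finite and regular, it becomes an isomorphism after inverting $u$.

Here is the reason, as in \cite[\S2]{CDZ}. The Leray--Hirsch theorem gives $H^*_{C_p}(Y)=H^*_{S^1}(Y)\oplus sH^*_{S^1}(Y)$, where $s$ generates $H^1(BC_p)$. If $C_p$ acts trivially on $Y$, division by $s$ therefore identifies $H^*_{S^1}(Y)$ with $H^*(Y)[u]$. This defines (\ref{loc}). The space $\Lambda^{pa}$ deforms $C_p$-equivariantly onto a space of geodesic polygons whose number of vertices is a large multiple of $p$. That space is an open subset of a power of $M$, so the localization theorem for $C_p$ applies to it.

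Define
$$\delta(a)=\dim B_a^\epsilon/V_a^\epsilon .$$

\begin{proposition}\label{smith}
If $pa$ is regular, then $a$ is regular and $\delta(pa)\ge\delta(a)$. If equality holds, then
\begin{enumerate}
\item[(i)] $A_{pa}^{\bar\epsilon}$ is torsion-free, and
\item[(ii)] every torsion class in $A_{pa}$ is the restriction of a class in $A_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Iterates of closed geodesics are closed geodesics, so $a$ is regular. Write $A=A_{pa}$. Let $t_\epsilon$ and $t_{\bar\epsilon}$ be the numbers of cyclic torsion summands in $A^\epsilon$ and $A^{\bar\epsilon}$. By (\ref{loc}), the rank of $A^\epsilon$ is $\dim B_a^\epsilon$. Hence (\ref{gysin}) gives
$$\dim B_{pa}^\epsilon=\dim B_a^\epsilon+t_\epsilon+t_{\bar\epsilon}.$$

Let $S$ be the image of $A^\epsilon_\infty$ in $A^\epsilon$. By Lemma \ref{global}(c), $V^\epsilon_{pa}$ is the image of $S/uS$ in $A^\epsilon/uA^\epsilon\subset B^\epsilon_{pa}$. By naturality, (\ref{loc}) carries $S$ into $V_a^\epsilon[u]$, so $\operatorname{rank}S\le\dim V_a^\epsilon$. Therefore
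\begin{equation}\label{chain}
\dim V^\epsilon_{pa}\ \le\ \dim S/uS\ =\ \operatorname{rank}S+\dim\ker(u|S)\ \le\ \dim V_a^\epsilon+t_\epsilon .
\end{equation}
Subtracting, we get $\delta(pa)\ge\delta(a)+t_{\bar\epsilon}$.

Suppose that $\delta(pa)=\delta(a)$. Then $t_{\bar\epsilon}=0$, which is (i), and both inequalities in (\ref{chain}) are equalities. The first equality says that $S\cap uA=uS$. The second implies that $\ker(u|A^\epsilon)\subset S$.

Let $y\in A^\epsilon$ satisfy $u^jy=0$. We show that $y\in S$ by induction on $j$. The inductive hypothesis gives $uy\in S$, so $uy=uy'$ for some $y'\in S$. Then $y-y'\in\ker u\subset S$, and so $y\in S$. Together with (i), this proves (ii).
\end{proof}

\begin{proposition}\label{good}
There is a nonempty open interval $J$ such that, for every $j\ge1$ and every regular $t\in p^jJ$, the module $A_t$ has properties (i) and (ii).
\end{proposition}

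\begin{proof}
We first show that $\delta$ is bounded. If $q<\sigma a-C-1$, then $H^{q+1}(\Lambda,\Lambda^a)=0$ by (\ref{band}), so $V_a^q=B_a^q$. In the remaining degrees, only geodesics with length in $[a-(2C+1)/\sigma,\,a]$ contribute to $B_a$. Their number is bounded independently of $a$, and each contributes at most $C$.

The function $\delta$ is locally constant on the regular values. Let $J$ be an interval of regular values on which it attains its maximum. For regular $t\in p^jJ$, Proposition \ref{smith} gives
$$\max\delta\ \ge\ \delta(t)\ \ge\ \delta(t/p)\ \ge\ \dots\ \ge\ \delta(t/p^j)\ =\ \max\delta .$$
So $\delta(t)=\delta(t/p)$, and the case of equality applies.
\end{proof}

\section{Exact Morse relations}

A \emph{window} is an interval $[a,b]$ with regular endpoints that lies in some $p^jJ$, $j\geq1$, and contains no number $m\ell_i$ with $p\mid m$.

Let $\ell=\min\ell_i$. An open interval of length $p\ell$ contains at most $r$ of the forbidden numbers, and the intervals $p^jJ$ become arbitrarily long. Hence there are windows of length at least $p\ell/(r+2)$, arbitrarily far out.

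For a window, put $W=H^*_{S^1}(\Lambda^b,\Lambda^a)$.

\begin{lemma}\label{perfect}
As a graded vector space, $W$ is the direct sum of the groups $\bar C^*(c_i^m;\F_p)$ with $a<m\ell_i<b$.
\end{lemma}

\begin{proof}
Let $t<t'$ be regular values in the window. By Lemma \ref{local}(c), the group $H^*_{S^1}(\Lambda^t,\Lambda^a)$ is finite dimensional, and hence torsion. Its image in $A_t$ therefore consists of classes that extend to $\Lambda$, by property (ii). The coboundary
$$H^*_{S^1}(\Lambda^t,\Lambda^a)\to H^{*+1}_{S^1}(\Lambda^{t'},\Lambda^t)$$
factors through the coboundary on $A_t$, which kills such classes. So it is zero. The lemma follows by induction on the number of critical values in the window.
\end{proof}

\begin{lemma}\label{relations}
Let $[a,b]$ be a window. Let $q\equiv\epsilon$ satisfy $q>n$ and $\sigma a+C+5<q<\sigma b-C-5$. Then
\begin{equation}\label{rel}
w_{q+3}\le w_{q+1}\qquad\text{and}\qquad (w_{q+2}-w_q)-(w_{q+3}-w_{q+1})=b_{q+2}-b_{q+1}.
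\end{equation}
\end{lemma}

\begin{proof}
Let $q\le j\le q+3$. By (\ref{band}), all geodesics that contribute in degrees $j-1$, $j$ or $j+1$ have their lengths in the window. Thus
$$\dim W^j=w_j,\qquad B_a^{j-1}=0,\qquad H^j(\Lambda^b,\Lambda^a)\cong B^j_\infty .$$
The first of these uses Lemmas \ref{perfect} and \ref{local}(c). Put
$$\kappa_j=\dim\ker(u:W^j\to W^{j+2}),\qquad \lambda_j=\dim\operatorname{coker}(u:W^{j-2}\to W^j).$$

We claim that $\lambda_j=0$ for $j=q+1$ and $j=q+3$. These degrees have parity $\bar\epsilon$. The image of $W^j$ in $A_b^j$ is torsion, so it is zero by property (i). The coboundary $A_a^{j-1}\to W^j$ is therefore onto. Since $B_a^{j-1}=0$, sequence (\ref{gysin}) shows that $A_a^{j-1}=uA_a^{j-3}$. The coboundary commutes with $u$, and the claim follows.

Applying (\ref{gysin}) to the pair $(\Lambda^b,\Lambda^a)$, we now get
$$b_{q+1}=\kappa_q,\qquad b_{q+2}=\lambda_{q+2}+\kappa_{q+1}.$$
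Counting dimensions for the map $u$ gives
$$w_{q+3}-w_{q+1}=-\kappa_{q+1},\qquad w_{q+2}-w_q=\lambda_{q+2}-\kappa_q .$$
These four equations imply (\ref{rel}).
\end{proof}

Relations (\ref{rel}) do not mention $p$. The next lemma lets us move any large degree into a window.

\begin{lemma}\label{recur}
Fix $q>C+1$. The positive multiples $K$ of $\Pi$ such that $w_{j+K}=w_j$ for $q\le j\le q+3$ form an infinite set with bounded gaps.
\end{lemma}

\begin{proof}
Let $\alpha_{ik}$ be the irrational angles of $c_i$ from Lemma \ref{local}. Given $\eta>0$, consider the numbers $\tau>0$ for which all of
$$\frac{\tau}{N\ell_i},\qquad \frac{\tau\alpha_{ik}}{\ell_i},\qquad \frac{\sigma\tau}{\Pi}$$
lie within $\eta$ of an integer. A linear flow on a torus returns to any neighborhood of the origin with bounded gaps, so these $\tau$ form an unbounded set with bounded gaps.

For such a $\tau$, let $T_i$ be the multiple of $N$ nearest to $\tau/\ell_i$, and let $K$ be the multiple of $\Pi$ nearest to $\sigma\tau$. As $\eta\to0$, the differences $T_i\mu_i-K$ tend to zero, and so do the distances from $T_i\alpha_{ik}$ to $\Z$.

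Let $\mathcal S$ be the set of pairs $(i,m)$, $m\in\Z$, with $|m\mu_i-j|\le C+1$ for some $j\in[q,q+3]$. It is finite, and $m\geq1$ for all of its members. None of the numbers $m\alpha_{ik}$ with $(i,m)\in\mathcal S$ is an integer. So for small $\eta$, Lemma \ref{local}(a) shows that the integer $\ind c_i^{m+T_i}-\ind c_i^m$ is within $1/2$ of $K$, and hence equals $K$. By Lemma \ref{local}(c),
$$\dim\bar C^{j+K}(c_i^{m+T_i})=\dim\bar C^j(c_i^m)\qquad\text{for }(i,m)\in\mathcal S .$$
Every iterate contributing to $w_j$ is indexed by $\mathcal S$. Every iterate contributing to $w_{j+K}$ has the form $c_i^{m+T_i}$ with $(i,m)\in\mathcal S$. Summing over $\mathcal S$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Fix $q\equiv\epsilon$, so large that Lemma \ref{recur} applies and the sequence $b_j$ is periodic from $q$ on. The bound on the gaps in Lemma \ref{recur} does not depend on a prime, and neither does $C$. On the other hand, there are windows whose length grows linearly with $p$. Choose $p$ so large that some window has $q+K$ in the range of Lemma \ref{relations}, for some $K$ given by Lemma \ref{recur}. Then (\ref{rel}) holds for $q+K$, and hence for $q$.

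Thus (\ref{rel}) holds for all large $q\equiv\epsilon$. In parity $\bar\epsilon$, the nonnegative integers $w_q$ are eventually nonincreasing, so they are eventually equal to a constant $D$. Here $\beta_q=0$. The second relation in (\ref{rel}) now becomes
$$w_{q+2}-w_q=b_{q+2}-b_{q+1}=\beta_{q+2}-\beta_q ,$$
by Lemma \ref{global}(b). So $w_q-\beta_q$ is eventually a constant $D'$ in parity $\epsilon$.

By (\ref{morse}), $Q_{q+2}-Q_q=D'-D$ for large $q\equiv\epsilon$. Since $0\le Q_q\le w_q$ and the $w_q$ are bounded, $D'=D$.
\end{proof}

For later use, note that $\beta_{q+\Pi}-\beta_q$ is eventually constant in parity $\epsilon$, by Lemma \ref{global}. The $\beta_q$ are bounded, so this constant is zero. Hence $w_q$ is eventually $\Pi$-periodic. It is not eventually zero, because $b_q$ is not.

\section{A single closed geodesic}

We show that the quasi-periodic oscillations in the indices of a single geodesic cannot cancel one another.

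\begin{proposition}\label{walls}
Let $c$ be as in Lemma \ref{local}, with $\mu>0$. Suppose that the sequence
$$w_q(c)=\sum_{m\geq1}k_{q-\ind c^m}(m)$$
is eventually periodic and not eventually zero. Then $\mu$ is rational. After replacing $N$ by a multiple, $K=N\mu$ is an integer and
$$k_{q+K-\ind c^{m+N}}(m+N)=k_{q-\ind c^m}(m)\qquad\text{for all }q\text{ and all }m\ge1 .$$
Moreover, $c$ has no unpaired eigenvalue.
\end{proposition}

\begin{proof}
The mean value of $w_q(c)$ is $\mu^{-1}N^{-1}\sum_{m=1}^N\sum_jk_j(m)$. By hypothesis it is a positive rational number, so $\mu$ is rational. Replace $N$ by a multiple, so that two conditions hold:
\begin{itemize}
\item $K=N\mu$ is a multiple of the period of $w_q(c)$;
\item the closure $\Gamma$ of the subgroup generated by $N\alpha=(N\alpha_1,\dots,N\alpha_e)$ in $(\R/\Z)^e$ is connected.
\end{itemize}
Then $\Gamma$ is a torus. Each coordinate $x_j$ is a nontrivial character of $\Gamma$, because $\alpha_j$ is irrational.

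Extend $\psi$ and the $k_j$ periodically to all $m\in\Z$. For $m\in\Z$ and $x\in\Gamma$, put
$$f_m(x)=m\mu+\psi(m)+2\sum_js_j\{m\alpha_j+x_j\}.$$
Whenever $m+kN\ge1$, we have
\begin{equation}\label{f}
\ind c^{m+kN}=kK+f_m(kN\alpha).
\end{equation}
The function $f_m$ is continuous away from the \emph{walls}
$$Z_{m,j}=\{x\in\Gamma: x_j=-m\alpha_j\},\qquad 1\le j\le e .$$
Each wall is a finite union of translates of a subtorus of codimension one. The points $kN\alpha$ in (\ref{f}) avoid these walls and are dense in $\Gamma$. So, away from the walls, $f_m$ is integer valued and locally constant.

Suppose that $Z_{m,j}$ and $Z_{m',j'}$ have a component in common. Then the two characters are proportional, say $ax_j=a'x_{j'}$ on $\Gamma$ with nonzero integers $a,a'$. Evaluating this at $N\alpha$, and then at a point of the common component, gives
\begin{equation}\label{common}
N(a\alpha_j-a'\alpha_{j'})\in\Z,\qquad am\alpha_j-a'm'\alpha_{j'}\in\Z .
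\end{equation}
It follows that $a(m-m')\alpha_j$ is rational, and so $m=m'$. Thus walls belonging to different values of $m$ meet only in codimension at least two.

Fix $q$ and set $g_m(x)=k_{q-f_m(x)}(m)$. By Lemma \ref{local}(c) and (\ref{f}), $g_m$ vanishes identically unless $|q-m\mu|\le C$. For large $k$,
$$\sum_mg_m(kN\alpha)=w_{q+kK}(c),$$
and the right side does not depend on $k$. So the finite sum $\sum_mg_m$ is constant away from the walls.

At a general point of a wall $Z_{m,j}$, only the term $g_m$ can jump. Since the sum does not jump, neither does $g_m$. The complement in $\Gamma$ of a finite union of submanifolds of codimension at least two is connected. Hence each $g_m$ is constant away from its walls. For $m\ge1$ we may compare its values at $0$ and at $N\alpha$, and this is the asserted equality.

Finally, choose $m\ge1$ such that some $k_j(m)$ is nonzero, and let $j_0$ be the least such $j$. The least $q$ with $g_m(x)\neq0$ is $f_m(x)+j_0$. So $f_m$ is constant away from its walls.

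Suppose that $e^{2\pi i\alpha_1}$ were unpaired. By the first relation in (\ref{common}), the wall $Z_{m,1}$ would share no component with any other $Z_{m,j}$. Then $f_m$ would jump across it by $2s_1=\pm2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single} and Corollary \ref{second}]
If $c$ is the only prime closed geodesic, then the hypothesis of Theorem \ref{exact} holds, and $w_q(c)=w_q$. By the remark at the end of section 3, Proposition \ref{walls} applies. It gives the periodicity of the critical modules, and shows that $c$ has no unpaired eigenvalue. The statement about indices follows by comparing the lowest nonzero degrees, since $k_j(m+N)=k_j(m)$.
\end{proof}

\section{Line bundles over the loop space}

We now prove Theorem \ref{twisted}. In this section $M$ is an arbitrary closed connected manifold, and $\Lambda$ is the space of \emph{contractible} loops. Regular values are defined with respect to the contractible closed geodesics.

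Let $c_1,\dots,c_r$ be the prime closed geodesics that have a contractible iterate. Take $N$ divisible by the orders of their classes in $\pi_1(M)$, and set $k_j(m)=0$ when the $m$th iterate is not contractible. Every element of prime order $p$ in $\pi_1(M)$ is represented, up to conjugacy, by a minimizing closed geodesic, which must be an iterate of some $c_i$. So for large $p$ there is no such element. For these primes, the $C_p$-fixed set of $\Lambda^{pa}$ is again $\Lambda^a$.

Choose $x\in H^2(M;\Z)$ and $v\in\pi_2(M)$ with $\nu=\langle x,v\rangle\ne0$. Evaluating $x$ on the torus swept out by a loop of loops gives a homomorphism $\tau:\pi_1(\Lambda)\to\Z$. The circle action has fixed points, so $\Lambda$ and its Borel construction have the same fundamental group. Let $\mathcal L$ be the line bundle over the Borel construction, with fiber the field $\F_p(z)$, whose monodromy is $z^\tau$. It has two useful properties.
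\begin{itemize}
\item It is trivial on the Borel construction of each critical circle, which has finite fundamental group. So the local groups with coefficients in $\mathcal L$ have the same dimensions as those with coefficients in $\F_p$.
\item It pulls back to $\mathcal L^{\otimes p}$ under $p$-fold iteration. This bundle is obtained from $\mathcal L$ by the field extension $z\mapsto z^p$, so its cohomology groups have the same dimensions as those of $\mathcal L$.
\end{itemize}

\begin{lemma}\label{vanish}
There is a constant $C'$, independent of $p$ and $t$, such that the restriction map $H^*(\Lambda^{t+C'};\mathcal L)\to H^*(\Lambda^t;\mathcal L)$ is zero.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many open sets, each with closure inside a coordinate ball. Call an open set \emph{small} if it lies in one of them. For an open set $U$, write $\Lambda^t_U$ for the loops in $\Lambda^t$ that start in $U$.

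Over each set of the cover, choose a continuous family of loops $\eta_{y,\theta}$ based at $y$, with $\theta\in S^1$, as follows. The loop $\eta_{y,0}$ is constant. As $\theta$ goes around the circle, the loops sweep out a sphere freely homotopic to $v$. All these loops lie in $\Lambda^L$ for a fixed $L$.

Concatenate $\eta_{\gamma(0),\theta}$ with $\gamma$, dividing the time in the ratio $L:t$. For small $U$ this defines a map
$$S^1\times\Lambda^t_U\longrightarrow\Lambda^{t+L}_U ,$$
whose restriction to $\theta=0$ is homotopic to the inclusion. The pullback of $\mathcal L$ has monodromy $z^{\pm\nu}\neq1$ along the first factor, so it has no cohomology. Thus restriction from $\Lambda_U^{t+L}$ to $\Lambda^t_U$ is zero.

Suppose that a shift by $L'\geq L$ kills the cohomology over an open set $U'$, and let $U$ be small. After a shift by $L'$, a class over $U'\cup U$ vanishes over both $U'$ and $U$. By the Mayer--Vietoris sequence it then comes from the small set $U'\cap U$, so it dies after a further shift by $L$. Induction over the cover proves the lemma.
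\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Take coefficients in $\mathcal L$, and put $B_t=H^*(\Lambda^t)$ and $A_t=H^*_{S^1}(\Lambda^t)$. By Lemma \ref{vanish} there is an injection
\begin{equation}\label{inject}
B^q_t\hookrightarrow H^{q+1}(\Lambda^{t+C'},\Lambda^t).
\end{equation}
We may increase $C'$ slightly so that $t+C'$ is regular. By Lemma \ref{local}(b), $\dim B_t$ is therefore bounded.

Localization and the Gysin sequence, exactly as in section 2, give
$$\dim B_{pt}=\dim B_t+2\cdot\#\{\text{cyclic torsion summands of }A_{pt}\}.$$
Choose an interval $J$ of regular values on which $\dim B_t$ is maximal. As in Proposition \ref{good}, $A_t$ is torsion-free for all regular $t\in p^jJ$ with $j\ge1$. Define windows as before. The proof of Lemma \ref{perfect} applies, since the only torsion class is now zero. So $W=H^*_{S^1}(\Lambda^b,\Lambda^a)$ is the direct sum of the local groups in the window.

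Fix $\sigma>0$. Take a window of length comparable to $p$, so far out that geodesics of other mean frequencies, with lengths in $[a,\,b+C'+1]$, contribute nothing in degrees near $[\sigma a,\sigma b]$. Suppose that
$$\sigma(a+C'+1)+C+5<q<\sigma b-C-5 .$$
Then $\dim W^q=w^\sigma_q$ and $\dim W^{q+2}=w_{q+2}^\sigma$. By (\ref{inject}), both $B_a$ and $B_b$ vanish in degrees $q$, $q+1$ and $q+2$. Hence $H^*(\Lambda^b,\Lambda^a)$ vanishes in degrees $q+1$ and $q+2$. By (\ref{gysin}), the map $u:W^q\to W^{q+2}$ is an isomorphism, and so $w^\sigma_{q+2}=w^\sigma_q$.

The proof of Lemma \ref{recur}, with $\Pi=2$, applies to the geodesics of mean frequency $\sigma$. The constants $C$ and $C'$ do not depend on $p$. As in the proof of Theorem \ref{exact}, we may therefore choose $p$ so as to move any given large $q$ into the range above.
\end{proof}

Combining Theorem \ref{twisted} with Proposition \ref{walls} gives one further consequence. Under the hypotheses of that theorem, let $c$ be a prime closed geodesic of positive mean index with an unpaired eigenvalue, and suppose that some contractible iterate of $c$ has nonzero critical module. Then another prime closed geodesic has the same mean frequency as $c$.

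\end{document}
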